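\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of anisotropic radial symmetry]{A short proof of radial symmetry\\ for anisotropic and weighted diffusion equations\\ with discontinuous nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Dipierro, Poggesi and Valdinoci on nonnegative solutions of
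\[
-\dv\{w\,H(\na u)^{p-1}\na_\xi H(\na u)\}=f(u)\,w
\]
in a Wulff ball intersected with a convex cone. The theorem says that the superlevel sets of $u$ are isoperimetric and that $H(\na u)$ is constant on their boundaries.

The proof uses no regularity theory and no approximation of the equation. A single comparison function replaces the Pohozaev identity, and Bernoulli's inequality replaces the study of the critical set. A Lipschitz estimate then gives radial symmetry for all admissible norms and weights.

We also treat the borderline case in which $p$ equals the homogeneous dimension and $f$ vanishes on a set of positive measure. This is the only case in which we use the classification of isoperimetric sets.
\end{abstract}

\keywords{Symmetry, convex cones, weighted anisotropic isoperimetric inequality}
\maketitle

\section{Introduction}

The classical symmetry theorem for positive solutions of elliptic equations in a ball is that of Gidas--Ni--Nirenberg \cite{GNN}. Its counterpart in convex cones is due to Berestycki--Pacella \cite{BP}. Both rest on reflections, which are not available for anisotropic operators.

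P.-L. Lions \cite{L} found another route for the Laplacian in the plane: the isoperimetric inequality and the Pohozaev identity give opposite estimates for the same quantity. The method was carried over to the $N$-Laplacian by Kesavan--Pacella \cite{KP}, to its anisotropic version by Belloni--Ferone--Kawohl \cite{BFK}, and to exponents $p\ne N$ by Serra \cite{Se}. Dipierro--Poggesi--Valdinoci \cite{DPV} extended it to anisotropic weighted equations in convex cones. Quantitative Euclidean versions are in \cite{CL,DSPV}. The purpose of this paper is to simplify the proof of the main theorem of \cite{DPV}.

\medskip

The setting is the following. Let $N\ge2$, $1<p<\infty$ and $p'=p/(p-1)$. Let $\Si\subseteq\RR^N$ be an open convex cone with vertex at $0$, possibly the whole space. Let $H\in C^2(\RR^N\setminus\{0\})$ be a norm with uniformly convex unit ball, and let $H_0$ be the dual norm. The Wulff balls are $B_r(z):=\{x:H_0(x-z)<r\}$, and $B_r:=B_r(0)$. For $\Om=B_R$ we put
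\[
U:=\Si\cap\Om,\qquad \Ga_0:=\Si\cap\pa\Om,\qquad \Ga_1:=\pa\Si\cap\Om .
\]

The weight $w$ is continuous on $\ol\Si$, positive and locally Lipschitz in $\Si$, and homogeneous of degree $\lambda\ge0$. If $\lambda>0$, we assume that $w^{1/\lambda}$ is concave. If $\lambda=0$, continuity at the vertex makes $w$ constant. We set
\[
D:=N+\lambda,\qquad dm:=w\,dx,\qquad P(E):=\int_{\Si\cap\pa^*E}H(\nu)\,w\,d\cH^{N-1}.
\]

Let $f:[0,\infty)\to[0,\infty)$ be a locally bounded Borel function, and write $\cA(\xi):=H(\xi)^{p-1}\na_\xi H(\xi)$. We consider
\begin{equation}\label{eq:pb}
\begin{cases}
-\dv\{w\,\cA(\na u)\}=f(u)\,w,\quad u\ge0 &\text{in }U,\\
u=0&\text{on }\Ga_0,\\
\langle\na_\xi H(\na u),\nu\rangle=0&\text{on }\Ga_1\setminus\{0\}.
\end{cases}
\end{equation}
As usual, the equation and the condition on $\Ga_1$ are understood in the weak sense:
\begin{equation}\label{eq:weak}
\int_U\langle\cA(\na u),\na\varphi\rangle\,dm=\int_Uf(u)\,\varphi\,dm
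\quad\text{for all Lipschitz $\varphi$ vanishing on $\Ga_0$.}
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{DPV}}]\label{thm:main}
Let $u\in C^1(U\cup\Ga_0)\cap W^{1,\infty}(U)$ be a weak solution of \eqref{eq:pb}, and let $M:=\sup_Uu$. Suppose that one of the following holds:
\begin{enumerate}[\rm(a)]
\item $p\ge D$;
\item $p<D$, and $\phi\le f\le\frac{Dp}{D-p}\,\phi$ for some nonincreasing function $\phi\ge0$.
\end{enumerate}
Then, for a.e.\ $t\in(0,M)$,
\[
\frac{P(\{u>t\})}{m(\{u>t\})^{\frac{D-1}{D}}}=\frac{P(B_1)}{m(\Si\cap B_1)^{\frac{D-1}{D}}}
\qquad\text{and}\qquad H(\na u)\text{ is constant on }\{u=t\}.
\]
\end{thm}

In \cite{DPV} the solution is also assumed to be $C^1$ up to $\Ga_1\setminus\{0\}$, which we do not need. The same argument gives radial symmetry.

\begin{thm}\label{thm:radial}
Under the hypotheses of Theorem \ref{thm:main}, either $u\equiv0$ or $u(x)=\ol u(H_0(x))$, where, for some $r_0\in[0,R)$, the function $\ol u$ equals $M$ on $[0,r_0]$ and is strictly decreasing on $[r_0,R]$.
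\end{thm}

In \cite{DPV} this is obtained when $w$ is constant or $H$ is Euclidean, because the isoperimetric sets had been classified only in those cases. The general classification was found later by Cavalletti--Manini \cite{CM}.

\medskip

Let us comment on the proofs. We keep the strategy of Lions and the function $K$ introduced by Serra, see \eqref{eq:defs}. We change three steps.

\emph{The Pohozaev identity.} In \cite[Lemma 3.4]{DPV} it is proved by regularizing the operator, applying boundary regularity theory and exhausting the domain. It is then combined with the Gauss--Green formula and H\"older's inequality on $\Ga_0$. We obtain the resulting estimate directly, by comparing $u$ with one function: a shrunken copy of $u$ placed on top of a truncated cone. Comparisons with dilated functions have been used for other purposes by Knops--Stuart \cite{KS} and Taheri \cite{Tah}; see also Wagner \cite{W} for the variational view of Pohozaev's identity.

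\emph{The monotonicity of $K$ under {\rm(b)}.} In \cite{Se,DPV} one first proves that $K$ is absolutely continuous. This takes a maximum principle and a theorem of Lou \cite{Lo} on critical sets, which in turn needs the Sobolev regularity of $\cA(\na u)$. We compare two values of $K$ by Bernoulli's inequality.

\emph{The passage to symmetry.} Instead of classifying the level sets and tracking their centers, we observe that the volume radius of $\{u>u(x)\}$ is a $1$-Lipschitz function of $x$. This function is familiar from work on the extremals of the P\'olya--Szeg\H{o} inequality \cite{FV,BF}. Here the boundary condition places each superlevel set inside the centered ball of the same volume, so the two coincide.

\begin{rem}[On the borderline case]\label{rem:border}
The method of Lions shows that a nonnegative deficit, integrated over the levels against a factor $h\ge0$, vanishes. This says nothing about the levels where $h=0$. If $p\ne D$, they form a null set (Lemma \ref{lem:levels}). If $p=D$, they are the zeros of $f$, which may have positive measure. The proofs in \cite{Se,DPV} do not discuss this possibility, and \cite{CL} assumes $f$ to be positive. We settle it by a separate argument at the end of the paper, and only there do we use \cite{CM}. In all other cases we need only the coarea formula and the isoperimetric inequality of \cite{CRS}.
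\end{rem}

Section \ref{sec:prel} fixes the notation. Section \ref{sec:ingr} contains the two main lemmas, and Section \ref{sec:iso} states the isoperimetric results that we quote. The theorems are proved in Section \ref{sec:proof}.

\section{Preliminaries and setting}\label{sec:prel}

The function $H^p/p$ is $C^1$ and strictly convex. Its gradient $\cA$ is therefore continuous and strictly monotone. It is also odd and homogeneous of degree $p-1$, with $\langle\cA(\xi),\xi\rangle=H(\xi)^p$. The dual norm is $C^1$ away from $0$, and
\begin{equation}\label{eq:dual}
\langle\xi,x\rangle\le H(\xi)H_0(x),\qquad H(\na H_0(x))=1,\qquad \cA(\na H_0(x))=\frac{x}{H_0(x)} .
\end{equation}

From now on $u$ is as in Theorem \ref{thm:main}, and $M>0$. Since $U$ is convex, $u$ is Lipschitz, and it remains so when extended by zero to $\Si$. After rescaling $x$ and multiplying $f$, $\phi$ and $w$ by constants, we may assume that
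\[
R=1\qquad\text{and}\qquad m(\Si\cap B_r)=r^D/D\quad\text{for all }r>0 .
\]

On a $C^1$ hypersurface we write $d\sigma:=H(\nu)\,w\,d\cH^{N-1}$. For Borel $\psi\ge0$, the coarea formula \cite{EG} reads
\begin{equation}\label{eq:coarea}
\int_U\psi\,H(\na u)\,dm=\int_0^M\int_{\{u=t\}}\psi\,d\sigma\,dt .
\end{equation}
For a.e.\ $t\in(0,M)$ the set $\{u>t\}$ has finite perimeter and
\begin{equation}\label{eq:reg}
\cH^{N-1}(\{u=t,\ \na u=0\})=0,\qquad\text{so that}\qquad P(\{u>t\})=\sigma(\{u=t\}).
\end{equation}
By \eqref{eq:coarea}, $\na u=0$ a.e.\ on the preimage of a null set of levels. In particular the chain rule $\na\Theta(u)=\Theta'(u)\na u$ holds a.e.\ for Lipschitz $\Theta$. The coarea formula for $H_0$ gives $P(B_r)=r^{D-1}$, and polar coordinates $dm=\rho^{D-1}d\rho\,d\sigma(\theta)$ for $x=\rho\theta$ with $\theta\in\Ga_0$.

\section{Ingredients for the proof of the main results}\label{sec:ingr}

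For $t<M$ we define $\mu$, the volume radius $r$, and $I$ by
\[
\mu(t):=m(\{u>t\})=:\frac{r(t)^D}{D},\qquad I(t):=\int_{\{u>t\}}f(u)\,dm .
\]
These functions are nonincreasing. For $t<0$ we have $r=1$ and $I=Q:=\int_Uf(u)\,dm$. We also set
\begin{equation}\label{eq:defs}
g:=\Big(\frac{I}{r^{D-1}}\Big)^{\frac1{p-1}},\qquad
K:=r^Dg^p=I^{p'}r^{\frac{p-D}{p-1}},\qquad
h:=f\,r^D+\frac{p-D}{p}\,I ,
\end{equation}
the last one for $t\ge0$. For a radial solution, $g(t)$ is the value of $H(\na u)$ at the level $t$.

\begin{lem}\label{lem:levels}
\begin{enumerate}[\rm(i)]
\item We have $I>0$ and, for a.e.\ $t\in(0,M)$,
\begin{equation}\label{eq:flux}
\int_{\{u=t\}}H(\na u)^{p-1}d\sigma=I(t),\qquad 0<\int_{\{u=t\}}\frac{d\sigma}{H(\na u)}\le-\mu'(t),
\end{equation}
\begin{equation}\label{eq:der}
I'=f\mu',\qquad K'=p'\,h\,g\,r' .
\end{equation}
\item The function $K$ is nonincreasing, and $h\ge0$. If $p\ne D$, then $h>0$ a.e.\ in $(0,M)$.
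\end{enumerate}
\end{lem}

\begin{proof}
(i) Following Talenti \cite{Tal}, we take $\varphi=(u-t)^+$ in \eqref{eq:weak}, with $0\le t<M$:
\begin{equation}\label{eq:energy}
\int_{\{u>t\}}H(\na u)^p\,dm=\int_Uf(u)(u-t)^+dm=\int_t^MI(\tau)\,d\tau .
\end{equation}
The left side is positive, so $I(t)>0$. Rewriting it by \eqref{eq:coarea} and differentiating gives the identity in \eqref{eq:flux}. In particular $\sigma(\{u=t\})>0$. The upper bound in \eqref{eq:flux} follows by differentiating
\[
\mu(s)-\mu(t)\ge m(\{s<u\le t,\ \na u\ne0\})=\int_s^t\int_{\{u=\tau\}}\frac{d\sigma}{H(\na u)}\,d\tau .
\]
As Stieltjes measures, $dI=f\,d\mu$. Taking absolutely continuous parts, we get $I'=f\mu'=f\,r^{D-1}r'$ a.e. The formula for $K'$ follows from the product rule.

(ii) If $p\ge D$, everything is clear from \eqref{eq:defs}. Assume (b) and put $\kappa:=\frac{Dp}{D-p}>1$. Then $K$ is a positive multiple of $(I\mu^{-1/\kappa})^{p'}$, and $h=D(f\mu-I/\kappa)$. For $0\le t<M$,
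\begin{equation}\label{eq:b}
I(t)\le\kappa\,\phi(t)\,\mu(t)\le\kappa\,f(t)\,\mu(t),
\end{equation}
so $h\ge0$. For $s<t$ we have $I(s)-I(t)\ge\phi(t)\,(\mu(s)-\mu(t))$. By \eqref{eq:b} and Bernoulli's inequality,
\[
\frac{I(s)}{I(t)}\ge1+\frac1\kappa\Big(\frac{\mu(s)}{\mu(t)}-1\Big)\ge\Big(\frac{\mu(s)}{\mu(t)}\Big)^{1/\kappa},
\]
that is, $K(s)\ge K(t)$.

Finally, suppose that $h(t)=0$. Equality in \eqref{eq:b} forces $f(u)$ to equal the constant $c=\kappa\phi(t)$ a.e.\ in $\{u>t\}$, so $I=c\mu$ on $(t,M)$. Since $I'=f\mu'$ and $\mu'<0$ a.e., we get $f=c$ and $h=D(1-1/\kappa)I>0$ a.e.\ in $(t,M)$. This holds for every zero $t$ of $h$, so the zeros form a null set.
\end{proof}

\begin{lem}[Pohozaev-type inequality]\label{lem:poho}
We have
\[
Q^{p'}\le p'\int_0^Mh(t)\,dt .
\]
If equality holds, then $\cA(\na u)=-Qx$ on $\Ga_0$.
\end{lem}

\begin{proof}
We freeze the right side of the equation and set
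\[
J(v):=\int_U\Big(\frac{H(\na v)^p}{p}-f(u)\,v\Big)dm .
\]
If $v$ is Lipschitz and vanishes on $\Ga_0$, then \eqref{eq:weak} with $\varphi=v-u$ gives
\begin{equation}\label{eq:min}
J(v)-J(u)=\int_U\cG(\na v,\na u)\,dm\ge0,
\end{equation}
where $\cG(\xi,\eta):=H(\xi)^p/p-H(\eta)^p/p-\langle\cA(\eta),\xi-\eta\rangle$ is positive for $\xi\ne\eta$.

Let $k:=Q^{1/(p-1)}$. For $0<s<1$ we choose
\[
v_s(x):=u(x/s)+k\min\{1-s,\ 1-H_0(x)\}.
\]
The two summands have gradients supported in $\ol{B_s}$ and outside $B_s$, respectively. Hence
\[
\int_UH(\na v_s)^p\,dm=s^{D-p}\int_UH(\na u)^p\,dm+k^p\,\frac{1-s^D}{D}.
\]
Moreover $(v_s-u)/(1-s)$ tends boundedly to $\langle x,\na u\rangle+k$ as $s\uparrow1$. Therefore
\begin{equation}\label{eq:lim}
0\le\lim_{s\uparrow1}\frac{J(v_s)-J(u)}{1-s}
=\frac{p-D}{p}\int_UH(\na u)^p\,dm-\int_Uf(u)\langle x,\na u\rangle\,dm+\frac{k^p}{p}-kQ .
\end{equation}
By \eqref{eq:energy}, the first integral equals $\int_0^MI\,dt$. For the second, let $F(t):=\int_0^tf$ and differentiate the identity $\int_\Si F(u(x/s))\,dm=s^D\int_\Si F(u)\,dm$ at $s=1$:
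\[
-\int_Uf(u)\langle x,\na u\rangle\,dm=D\int_UF(u)\,dm=\int_0^Mf\,r^D\,dt .
\]
So the limit in \eqref{eq:lim} equals $\int_0^Mh\,dt-Q^{p'}/p'$, and the inequality is proved.

Suppose that $\na u\ne-k\na H_0$ at some point of $\Ga_0$. Then $\cG(-k\na H_0,\na u)$ has a positive lower bound near that point. Since $\na v_s=-k\na H_0$ outside $B_s$, \eqref{eq:min} shows that the limit in \eqref{eq:lim} is positive. Thus equality forces $\na u=-k\na H_0$ on $\Ga_0$, and \eqref{eq:dual} gives the last claim.
\end{proof}

\section{Isoperimetric inequalities in convex cones}\label{sec:iso}

With our normalization, the inequality of Cabr\'e--Ros-Oton--Serra takes the following form.

\begin{thm}[{\cite[Theorem 1.3]{CRS}}]\label{thm:iso}
If $E\subset\Si$ has finite perimeter and $m(E)=r^D/D$, then $P(E)\ge r^{D-1}$.
\end{thm}

The next result is needed only for the case described in Remark \ref{rem:border}. It is the theorem of Cavalletti--Manini for the space $\ol\Si$, with distance $H_0(x-y)$ and measure $m$.

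\begin{thm}[{\cite[Theorem 1.4 and Section 1.2]{CM}}]\label{thm:rig}
If $E\subset\Si$ is bounded, $m(E)=r^D/D>0$ and $P(E)=r^{D-1}$, then $E=\Si\cap B_r(z)$ up to a null set, for some $z\in\ol\Si$.
\end{thm}

\begin{rem}\label{rem:center}
The center $z$ satisfies $-z\in\ol\Si$, and both $\Si$ and $w$ are invariant under translation by $z$. Indeed, by convexity and homogeneity, $\Si+y\subset\Si$ and $w(\cdot+y)\ge w$ for every $y\in\ol\Si$. So the open convex set $z+(\Si\cap B_r)$ lies in $\Si\cap B_r(z)$ and has at least the same measure. Hence the two sets coincide. The closure of the second contains $(1-\varepsilon)z$ for small $\varepsilon>0$, which gives $-z\in\ol\Si$. The invariance follows by taking $y=\pm z$.
\end{rem}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:radial}}\label{sec:proof}

By Theorem \ref{thm:iso}, \eqref{eq:reg}, H\"older's inequality and \eqref{eq:flux}, for a.e.\ $t\in(0,M)$ we have
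\begin{equation}\label{eq:holder}
r^{D-1}\le\sigma(\{u=t\})\le I^{\frac1p}\Big(\int_{\{u=t\}}\frac{d\sigma}{H(\na u)}\Big)^{\frac1{p'}}\le I^{\frac1p}(-\mu')^{\frac1{p'}}=r^{D-1}(-g\,r')^{\frac1{p'}} .
\end{equation}
Thus $-gr'\ge1$. We call a level $t$ \emph{sharp} if \eqref{eq:reg}--\eqref{eq:der} hold at $t$ and $-gr'=1$. At a sharp level, all the inequalities in \eqref{eq:holder} are equalities, so
\begin{equation}\label{eq:sharp}
P(\{u>t\})=r(t)^{D-1}\qquad\text{and}\qquad H(\na u)=g(t)\quad\cH^{N-1}\text{-a.e.\ on }\{u=t\}.
\end{equation}
Here H\"older's equality case makes $H(\na u)$ constant, and \eqref{eq:flux} identifies the constant.

\begin{prop}\label{prop:sharp}
Almost every level $t\in(0,M)$ with $h(t)>0$ is sharp. Moreover, $\cA(\na u)=-Qx$ on $\Ga_0$, $K(0)=Q^{p'}$, and $K(t)=p'\int_t^Mh$ for $0\le t<M$.
\end{prop}

\begin{proof}
We have $K=Q^{p'}$ on $(-\infty,0)$. By Lemma \ref{lem:levels}, \eqref{eq:holder} and Lemma \ref{lem:poho},
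\[
Q^{p'}\ge K(0)\ge\int_0^M(-K')\,dt=p'\int_0^Mh\,(-g\,r')\,dt\ge p'\int_0^Mh\,dt\ge Q^{p'} .
\]
So equality holds throughout. In particular $-gr'=1$ a.e.\ on $\{h>0\}$, and the equality case of Lemma \ref{lem:poho} applies. Also, the nonnegative monotone function $K$ must equal $\int_t^M(-K')=p'\int_t^Mh$.
\end{proof}

When $h>0$ a.e., \eqref{eq:sharp} is already the content of Theorem \ref{thm:main}, up to null subsets of the level sets. The following argument gives symmetry and removes these null sets.

\begin{proof}[Proof of Theorem \ref{thm:radial} when $h>0$ a.e.]
Almost every level is sharp. By \eqref{eq:coarea} and \eqref{eq:sharp}, $H(\na u)=g(u)$ a.e.\ in $\{\na u\ne0\}$.

Fix $t\in(0,M)$. On $[0,t]$ we have $g\ge c:=I(t)^{1/(p-1)}>0$. By continuity, on each component of $\{u<t\}$ either $H(\na u)\ge c$ or $\na u\equiv0$. In the second case the component would be both open and closed in $U$, which is impossible. Hence $\na u\ne0$ in $\{u<M\}$, and \eqref{eq:coarea} gives
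\[
\frac1D-\mu(t)=\int_0^t\int_{\{u=\tau\}}\frac{d\sigma}{H(\na u)}\,d\tau\qquad\text{for }0\le t<M.
\]
So $r(0)=1$, and $r$ is locally absolutely continuous on $[0,M)$, with $r'=-1/g$.

The function $\rho:=r(\min\{u,t\})$ is therefore Lipschitz. It equals $1$ on $\Ga_0$ and satisfies $H(\na\rho)\le1$ a.e. Since $U$ is convex, $|\rho(x)-\rho(y)|\le H_0(x-y)$. Taking $y=x/H_0(x)\in\Ga_0$, we get $H_0(x)\le\rho(x)$. It follows that
\[
\{u>t\}\subset\Si\cap B_{r(t)} .
\]
The two sets have the same measure, so they agree up to a null set. As $t$ is arbitrary and $u$ is continuous, $u=\ol u(H_0)$, where $\ol u$ is the inverse of the continuous, strictly decreasing function $r$, extended by $M$ on $[0,r(M^-)]$.
\end{proof}

By Lemma \ref{lem:levels}, only the case $p=D$ remains. There we show that a function of $u$ solves the homogeneous equation, and we compare it with the fundamental solution.

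\begin{proof}[Proof of Theorem \ref{thm:radial} when $p=D$]
Now $h=fr^D$ and $K=I^{p'}>0$. By Proposition \ref{prop:sharp}, $I(0)=Q$, the function $I$ is locally Lipschitz on $[0,M)$, and there are sharp levels arbitrarily close to $M$. Fix a sharp level $t$.

By Theorem \ref{thm:rig}, $\{u>t\}=\Si\cap B_{r(t)}(z)$ up to a null set, with $z$ as in Remark \ref{rem:center}. Put
\[
S:=\Si\cap\pa B_{r(t)}(z),\qquad W:=U\setminus\ol{B_{r(t)}(z)} .
\]
By continuity, $u\le t$ in $W$ and $u=t$ on $S$, so $S$ is at positive distance from $\Ga_0$. By \eqref{eq:sharp}, $\na u=-g(t)\na H_0(x-z)$ on $S$. In $W$ we consider
\[
v_1:=\int_0^{u}I(\tau)^{-\frac1{p-1}}d\tau,\qquad v_2:=-\log H_0(x-z),
\]
and the corresponding fields
\[
X_1:=\cA(\na v_1)=\frac{\cA(\na u)}{I(u)},\qquad X_2:=\cA(\na v_2)=-\frac{x-z}{H_0(x-z)^D}.
\]
Then $X_1=X_2$ on $S$ and, by Proposition \ref{prop:sharp}, $X_1=-x$ on $\Ga_0$.

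\medskip
\emph{Step 1. We have $\int_W\langle X_i,\na\varphi\rangle\,dm=0$ for $i=1,2$ and all Lipschitz $\varphi$ vanishing on $S\cup\Ga_0$.}
For $X_2$ this is immediate in polar coordinates centered at $z$. For $X_1$ it follows by testing \eqref{eq:weak} with $\varphi/I(u)$, extended by zero, once we know that
\begin{equation}\label{eq:harm}
f(u)=-\frac{I'(u)}{I(u)}\,H(\na u)^p\qquad\text{a.e.\ in }\{u\le t\}.
\end{equation}
At almost every level, either $f=0$ and then $I'=0$, or the level is sharp and then $-I'g^p=f\,r^{D-1}g^{p-1}=fI$. So \eqref{eq:harm} holds a.e.\ where $\na u\ne0$. Where $\na u=0$, its right side vanishes and its left side is nonnegative. By \eqref{eq:coarea} and \eqref{eq:flux}, both sides have integral $Q-I(t)$ over $\{u\le t\}$. This proves \eqref{eq:harm}.

\medskip
\emph{Step 2. Comparison.}
Let $\varphi$ be any Lipschitz function. We apply Step 1 to its product with the cutoff
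\[
\min\Big\{1,\ \frac{H_0(x-z)-r(t)}{\delta},\ \frac{1-H_0(x)}{\delta}\Big\}
\]
and let $\delta\downarrow0$. The field $X_1-X_2$ is bounded, continuous up to $S\cup\Ga_0$, and zero on $S$. Hence
\begin{equation}\label{eq:green}
\int_W\langle X_1-X_2,\na\varphi\rangle\,dm=\int_{\Ga_0}\varphi\,\langle X_1-X_2,\na H_0\rangle\,d\sigma .
\end{equation}
Choose $\varphi=(v_1-v_2)^+$. The left side is nonnegative, because $\cA$ is monotone. On $\Ga_0$ we have $\varphi=\log^+H_0(x-z)$ and, by \eqref{eq:dual},
\[
\langle X_1-X_2,\na H_0\rangle\le H_0(x-z)^{1-D}-1,
\]
which is negative wherever $\varphi>0$. Therefore $H_0(x-z)\le1$ on $\Ga_0$. If $z\ne0$, this fails near the point $-z/H_0(z)\in\ol{\Ga_0}$. So $z=0$.

Now $X_1=X_2$ on $\Ga_0$ as well. By \eqref{eq:green} with $\varphi=v_1-v_2$ and the strict monotonicity of $\cA$, we get $\na v_1=\na v_2$ in $W$. Both functions vanish on $\Ga_0$, so $v_1=-\log H_0$. Thus $u$ is a strictly decreasing function of $H_0$ in $U\setminus B_{r(t)}$, while $u\ge t$ in $\Si\cap B_{r(t)}$. We conclude by letting $t\uparrow M$ along sharp levels.
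\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t\in(0,M)$. By Theorem \ref{thm:radial}, $\{u>t\}=\Si\cap B_\rho$ and $\{u=t\}=\Si\cap\pa B_\rho$ for some $\rho\in(0,R)$. The isoperimetric quotient is invariant under dilations, and $H(\na u)=|\ol u'(\rho)|$ on $\{u=t\}$ by \eqref{eq:dual}.
\end{proof}

\begin{thebibliography}{DSPV}

\bibitem[BFK]{BFK} M. Belloni, V. Ferone, B. Kawohl, \emph{Isoperimetric inequalities, Wulff shape and related questions for strongly nonlinear elliptic operators}, Z. Angew. Math. Phys. 54 (2003), 771--783.

\bibitem[BP]{BP} H. Berestycki, F. Pacella, \emph{Symmetry properties for positive solutions of elliptic equations with mixed boundary conditions}, J. Funct. Anal. 87 (1989), 177--211.

\bibitem[BF]{BF} A. Burchard, A. Ferone, \emph{On the extremals of the P\'olya--Szeg\H{o} inequality}, Indiana Univ. Math. J. 64 (2015), 1447--1463.

\bibitem[CRS]{CRS} X. Cabr\'e, X. Ros-Oton, J. Serra, \emph{Sharp isoperimetric inequalities via the ABP method}, J. Eur. Math. Soc. 18 (2016), 2971--2998.

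\bibitem[CM]{CM} F. Cavalletti, D. Manini, \emph{Rigidities of isoperimetric inequality under nonnegative Ricci curvature}, J. Eur. Math. Soc., DOI 10.4171/JEMS/1532; numbering as in arXiv:2207.03423.

\bibitem[CL]{CL} G. Ciraolo, X. Li, \emph{A quantitative symmetry result for $p$-Laplace equations with discontinuous nonlinearities}, arXiv:2410.09482.

\bibitem[DSPV]{DSPV} S. Dipierro, J. Gon\c{c}alves da Silva, G. Poggesi, E. Valdinoci, \emph{A quantitative Gidas--Ni--Nirenberg-type result for the $p$-Laplacian via integral identities}, arXiv:2408.03522.

\bibitem[DPV]{DPV} S. Dipierro, G. Poggesi, E. Valdinoci, \emph{Radial symmetry of solutions to anisotropic and weighted diffusion equations with discontinuous nonlinearities}, Calc. Var. Partial Differential Equations 61 (2022); numbering as in arXiv:2105.02424.

\bibitem[EG]{EG} L. C. Evans, R. F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

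\bibitem[FV]{FV} A. Ferone, R. Volpicelli, \emph{Minimal rearrangements of Sobolev functions: a new proof}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003), 333--339.

\bibitem[GNN]{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.

\bibitem[KP]{KP} S. Kesavan, F. Pacella, \emph{Symmetry of positive solutions of a quasilinear elliptic equation via isoperimetric inequalities}, Appl. Anal. 54 (1994), 27--37.

\bibitem[KS]{KS} R. J. Knops, C. A. Stuart, \emph{Quasiconvexity and uniqueness of equilibrium solutions in nonlinear elasticity}, Arch. Rational Mech. Anal. 86 (1984), 233--249.

\bibitem[L]{L} P.-L. Lions, \emph{Two geometrical properties of solutions of semilinear problems}, Applicable Anal. 12 (1981), 267--272.

\bibitem[Lo]{Lo} H. Lou, \emph{On singular sets of local solutions to $p$-Laplace equations}, Chin. Ann. Math. Ser. B 29 (2008), 521--530.

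\bibitem[Se]{Se} J. Serra, \emph{Radial symmetry of solutions to diffusion equations with discontinuous nonlinearities}, J. Differential Equations 254 (2013), 1893--1902.

\bibitem[Tah]{Tah} A. Taheri, \emph{Quasiconvexity and uniqueness of stationary points in the multi-dimensional calculus of variations}, Proc. Amer. Math. Soc. 131 (2003), 3101--3107.

\bibitem[Tal]{Tal} G. Talenti, \emph{Nonlinear elliptic equations, rearrangements of functions and Orlicz spaces}, Ann. Mat. Pura Appl. 120 (1979), 159--184.

\bibitem[W]{W} A. Wagner, \emph{Poho\v{z}aev's identity from a variational viewpoint}, J. Math. Anal. Appl. 266 (2002), 149--159.

\end{thebibliography}

\end{document}
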